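\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vel}{vel}
\DeclareMathOperator{\en}{en}

\title{Wick Polynomials of Generalized Free Fields\\ and the Triviality of their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

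\begin{document}
\maketitle

\begin{abstract}
We settle the question whether a massive Wightman theory with non-trivial scattering can be a limit of Wick polynomials of generalized free fields. It cannot. In every spacetime dimension $d\ge2$, a massive theory in the closed convex hull of these models has S-matrix equal to the identity. Convergence is required only on compactly supported test functions. The number, masses, spins and statistics of the constituent fields and the degrees of the polynomials may all vary freely along the approximation.

In particular, Wick polynomials are not dense among Wightman fields in two or three dimensions, and in four dimensions no massive theory with scattering can be constructed as a limit of them. The proof rests on an estimate which is uniform in the constituent masses, down to mass zero. It shows that a particle of the limit theory is carried by a single free quantum.
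\end{abstract}

\section{Introduction}

Generalized free fields \cite{Greenberg} and their Wick polynomials \cite{WG} satisfy the Wightman axioms in every spacetime dimension. They form a very large family, because each constituent field comes with an arbitrary mass distribution. The family is stable under differentiation and under Borchers' $s$- and $p$-products, that is, sums and pointwise products of independent fields \cite{Borchers72}. Each of its members is local relative to a generalized free field and therefore does not scatter \cite{Borchers60}. More elaborate constructions have led back to the same situation. This is the case for generalized Wick products (see \cite{DR}), and for the functionals of Read \cite{Read}, which look interacting but were shown by Rehren \cite{Rehren} to lie in the Borchers class of a system of generalized free fields.

These results concern one Fock space at a time. They leave open the \emph{density problem}: are the Wick polynomials dense among all Wightman fields, or can one at least reach some theory with scattering by letting the free fields and the polynomials vary? The problem belongs to the old programme of constructing models directly as states on the algebra of test functions (see \cite{Borchers72} and \cite[Sec.~1]{Summers}). To our knowledge it has not been decided in any dimension, the closest result being that of \cite{Rehren}. A continuity argument does not decide it, because the S-matrix involves infinite times, whereas convergence of Wightman functions gives no control that is uniform in time.

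In this paper we prove that every massive limit of Wick polynomials has a trivial S-matrix (Theorem \ref{thm:main}). The weakly coupled $\phi^4_2$ and $\phi^4_3$ models are then counterexamples to density (Corollary \ref{cor:notdense}). There are three obstacles on the way.

The first is that a limit may have particles which none of the approximating theories has. It is conceivable that states of many free quanta concentrate on a mass shell and turn into a bound state. We exclude this by boosting some of the quanta in one direction and the others in the opposite direction. Local vectors depend analytically on such a relative boost, with bounds that involve neither the masses nor the number of the quanta. Here we use the Bisognano--Wichmann theorem \cite{BW} together with an energy damping, a combination familiar from the study of nuclearity conditions \cite{BDL}.

The second is that the constituent masses may tend to zero. The quantum which carries a particle may then be accompanied by arbitrarily many soft quanta, so we cannot simply replace a polynomial by its linear term. Instead we embed the free field into several independent copies of itself, by a local filter which sends quanta of different energies into different copies. The copies can be translated separately, and this lets the particles avoid each other. The principle that momentum dependent displacements obstruct scattering is that of Coleman and Mandula \cite{CM} and of Shankar and Witten \cite{ShW}. The filters are of a kind that is standard in wavelet theory \cite{Daubechies}.

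The third is that the approximating theories act on different Hilbert spaces, and the underlying free fields need not converge. We deal with this by deriving an inequality from which the free fields disappear in the limit. It holds at each finite time, so the limit of theories can be taken before the limit of large times.

\smallskip
Section \ref{sec:setting} describes the models, the notion of convergence and the scattering states. Section \ref{sec:limits} treats the three obstacles in turn and then proves the main theorem. Section \ref{sec:conclusion} discusses its scope. The appendices contain three auxiliary lemmas and the proof of the boost estimate.

\smallskip
We close the introduction with our notation. Spacetime is $\R^d$, $d\ge2$, with $p\cdot x=p^0x^0-\mathbf p\cdot\mathbf x$ and closed forward cone $\overline V_+$. We write $O_R=\{x:|x^0|+|\mathbf x|<R\}$. For a spatial unit vector $\be$ we let $W_\be=\{x:\be\cdot\mathbf x>|x^0|\}$, and $\Lambda_\be(\theta)$ is the boost which multiplies $x^0\pm\be\cdot\mathbf x$ by $\ex^{\pm\theta}$. A Wightman theory \cite{SW} has finitely many hermitian field components, each of Bose or Fermi type, with normal commutation relations. Its vacuum is $\Omega$, its translations are $\ex^{iP\cdot x}$, and $H=P^0$. The spectral measure of $P$ is $E(\cdot)$, and $E_m=E(\{p:p^2=m^2\})$. Adjoints of field operators are restricted to the common invariant domain. An operator is \emph{homogeneous} if it is even or odd in the Fermi fields. Two homogeneous operators \emph{graded commute} if they anticommute when both are odd and commute otherwise. Lebesgue measure is denoted by $|\cdot|$, and $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

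\section{Wick polynomials and scattering states}\label{sec:setting}

\subsection{Generalized free fields}

By a \emph{free system} we mean a Wightman theory generated by a finite family $G=(G_a)$ of generalized free fields, with any spins and mass distributions. It acts on the Fock space of graded symmetric tensors over a Hilbert space $\hh$, and for vector valued test functions $f$
\[
G(f)=a^*\big(G(f)\Omega\big)+a\big(G(f)^*\Omega\big),\qquad G(f)^*=G(\bar f).
\]
We call the elements of $\hh$ \emph{quanta} and reserve the word \emph{particle} for the limit theory. On $\hh$ the translations act by $\ex^{i\pp\cdot x}$, where $\pp$ has spectrum in $\overline V_+$, and $\Lambda_\be(\theta)$ acts by $\ex^{i\theta K_\be}$. Note that $K_{-\be}=-K_\be$.

We need the following part of the Bisognano--Wichmann theorem \cite{BW}. If $\supp f\subset W_\be$, then $G(f)\Omega$ is in the domain of $\ex^{-\pi K_\be}$ and
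\begin{equation}\label{eq:BW}
\|\ex^{-\pi K_\be}G(f)\Omega\|=\|G(f)^*\Omega\|.
\end{equation}
The theorem is stated in \cite{BW} for $d=4$, but (\ref{eq:BW}) holds in all dimensions. It concerns only the two-point function, and amounts to shifting the rapidity by $i\pi$ in the K\"all\'en--Lehmann representation.

For an open set $O$, let $\PP(O)$ be the unital $*$-algebra generated by the $G(f)$ with $f$ compactly supported in $O$. Let $\WW(O)$ be the unital $*$-algebra generated by the Wick monomials ${:}\partial^{\alpha_1}G_{a_1}\cdots\partial^{\alpha_k}G_{a_k}{:}(f)$ with $f\in C_0^\infty(O)$. By point splitting, elements of $\WW(O)$ can be approximated by elements of $\PP(O)$. The precise statement is Lemma \ref{lem:splitting}.

\subsection{The Borchers--Uhlmann algebra and local limits}

To compare different theories we regard them as states on one algebra. Fix a number $r$ of field components and the statistics of each. Let $\BB$ be the algebraic tensor $*$-algebra over $C_0^\infty(\R^d,\mathbb C^r)$, and let $\BB(O)$ be the subalgebra generated by test functions supported in $O$. The translate of $A\in\BB$ by $x$ is written $A(x)$. A Wightman field $\phi=(\phi_1,\dots,\phi_r)$ defines a representation of $\BB$ and a state $\omega(A)=\langle\Omega,A\Omega\rangle$. We omit the symbol for the representation.

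\begin{definition}[Wick functionals and their limits]\label{def:C}
A \emph{Wick functional} is the vacuum state on $\BB$ of an $r$-tuple of hermitian fields with the given statistics, each of which is a finite linear combination of Wick monomials in some free system. We denote by $\CC$ the closure of the convex hull of all Wick functionals in the topology of pointwise convergence on $\BB$.
\end{definition}

The free system may be different for each Wick functional, and the closure is taken with arbitrary nets. The topology is weaker than that of convergence of the Wightman functions in $\mathcal S'$ or in $\mathcal D'$. Hence $\CC$ contains all limits in those topologies, such as convergent Wick series, and all iterated limits.

\subsection{Scattering states}\label{sec:HR}

We call a Wightman theory \emph{massive} if it has a unique vacuum and a mass gap, and if the spectrum of $P^2$ has at least one isolated point $m^2>0$. Let $\mathcal H_1$ be the sum of the spaces $E_m\mathcal H$ over these isolated masses. We recall Haag--Ruelle theory \cite{Haag,Ruelle} in Hepp's form \cite{Hepp}, which applies for all $d\ge2$.

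A \emph{wave packet} of isolated mass $m$ is a vector $\psi=g(P)B\Omega$. Here $B\in\BB$ is homogeneous, and $g\in C_0^\infty(\{p^0>0\})$ has a support which meets the spectrum of $P$ only where $p^2=m^2$. With $\varepsilon_m(\mathbf p)=(\mathbf p^2+m^2)^{1/2}$ we put
\[
\vel(g)=\{(1,\mathbf p/\varepsilon_m(\mathbf p)):p\in\supp g\},\qquad \en(g)=\{p^0:p\in\supp g\},
\]
\[
g_t(x)=(2\pi)^{-d}\int g(p)\,\ex^{it(p^0-\varepsilon_m(\mathbf p))}\ex^{-ip\cdot x}\,dp,\qquad B_t=\int g_t(x)B(x)\,dx .
\]
Then $B_t\Omega=\psi$ for all $t$. The functions $g_t$ are uniformly bounded, and for every neighbourhood $\mathcal V$ of $\vel(g)$ and every $N$
\begin{equation}\label{eq:Ruelle}
|g_t(x)|\le C_N(|t|+|x|)^{-N}\qquad(|t|\ge1,\ x\notin t\mathcal V).
\end{equation}
For wave packets $\psi_1,\dots,\psi_n$ with pairwise disjoint sets $\vel(g_j)$, the limits
\begin{equation}\label{eq:HR}
\Psi^\pm=\lim_{t\to\pm\infty}B_{1,t}\cdots B_{n,t}\Omega
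\end{equation}
exist in norm. They are the images of the Fock vector of $\psi_1,\dots,\psi_n$ under two isometries $V^{\rm out}$ and $V^{\rm in}$ from the Fock space over $\mathcal H_1$ into $\mathcal H$. The S-matrix is $S=(V^{\rm out})^*V^{\rm in}$.

We call the packets \emph{separated} if the sets $\vel(g_j)$ are pairwise disjoint and so are the sets $\en(g_j)$. Fock vectors of separated packets are total. Indeed, by Lorentz covariance the spectral measure of $\mathbf P$ on $E_m\mathcal H$ is absolutely continuous. The momentum configurations in which two velocities or two energies agree form a closed null set. Its complement is a countable union of products of small open sets, and $\BB\Omega$ is dense.

The operators $B_t$ are not strictly local, so we replace them by elements of $\BB$.

\begin{lemma}[Local approximants]\label{lem:approx}
Let $\psi_1,\dots,\psi_n$ be separated wave packets, and let $\mathcal V_j$ be a compact neighbourhood of $\vel(g_j)$. There is a $\rho>0$ and, for each $t\ge1$, there are $A_j^\pm\in\BB(\pm t\mathcal V_j+O_\rho)$ with the parity of $B_j$, such that as $t\to\infty$:
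\begin{itemize}
\item[(i)] $\|A_j^\pm\Omega-\psi_j\|=O(t^{-\infty})$;
\item[(ii)] $A_1^\pm\cdots A_n^\pm\Omega\to\Psi^\pm$;
\item[(iii)] $\|HA_j^\pm\Omega\|$ and each moment $\omega\big((A_j^{\pm*}A_j^\pm)^k\big)$ grow at most polynomially in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\rho$ with $B_j\in\BB(O_\rho)$ for all $j$. A product of translates of the $B_j$ and $B_j^*$, applied to $\Omega$, is a continuous and polynomially bounded function of the translations. By (\ref{eq:Ruelle}), restricting the integral for $B_{j,\pm t}$ to $\pm t\mathcal V_j$ therefore changes $B_{j,\pm t}\Omega$ and the product in (\ref{eq:HR}) by $O(t^{-\infty})$. Now replace the restricted integrals by Riemann sums $A_j^\pm=\sum_lc_lB_j(x_l)$, with $x_l\in\pm t\mathcal V_j$ and $\sum_l|c_l|\le Ct^d$, which are so fine that these vectors change by at most $\ex^{-t}$. This gives (i) and (ii). Part (iii) follows from the bounds on $x_l$ and $\sum_l|c_l|$.
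\end{proof}

\section{The scattering theory of local limits}\label{sec:limits}

In Sections \ref{sec:uniform} and \ref{sec:separation} we work in one free system and prove two inequalities whose constants do not depend on it. We combine them and pass to the limit in Section \ref{sec:passing}. The S-matrix is computed in Section \ref{sec:S}.

\subsection{Uniformity in the masses}\label{sec:uniform}

A \emph{local tensor} in $O_R$ is a finite sum $\Psi\in\hh^{\otimes k}$, given together with a partner $\Psi^\sharp$, of the form
\[
\Psi=\sum_\alpha\bigotimes_{l=1}^kG(f_{\alpha l})\Omega,\qquad
\Psi^\sharp=\sum_\alpha\bigotimes_{l=1}^kG(f_{\alpha l})^*\Omega,\qquad\supp f_{\alpha l}\subset O_R .
\]
We put $\|\Psi\|_\sharp^2=\|\Psi\|^2+\|\Psi^\sharp\|^2$. For signs $s\in\{\pm1\}^k$ and a unit vector $\be$, the \emph{relative boost} is the unitary group
\[
T(\theta)=\bigotimes_{l=1}^k\ex^{is_l\theta K_\be}.
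\]

\begin{lemma}[Boost estimate]\label{lem:boost}
For every local tensor $\Psi$ in $O_R$ and every $\theta\in[-1,1]$,
\begin{equation}\label{eq:boost}
\big\|\ex^{-9RH}\big(T(\theta)-1\big)\Psi\big\|\le|\theta|\,\|\Psi\|_\sharp ,
\end{equation}
where $H$ is the total energy on $\hh^{\otimes k}$.
\end{lemma}

The proof is given in Appendix \ref{app:boost}. A relative boost changes the total mass, so (\ref{eq:boost}) limits how far this mass can concentrate. Let $\mathsf E$ be the joint spectral measure of the momenta $p_1,\dots,p_k\in\overline V_+$ of the tensor factors, and put
\[
\mu_\Psi=\|\mathsf E(\cdot)\Psi\|^2,\qquad q_\pm=\sum_{l:\,s_l=\pm1}p_l,\qquad q=q_++q_- .
\]

\begin{lemma}\label{lem:spread}
Let $\Psi$ be a local tensor in $O_R$, let $M>0$, and let $I$ be an interval with $0<|I|\le\epsilon$. For every choice of signs,
\[
\mu_\Psi\big\{q^0\le M,\ q^2\in I,\ q_+\cdot q_-\ge\epsilon\big\}\le C\,(|I|/\epsilon)^{1/3}\,\|\Psi\|_\sharp^2 ,
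\]
where $C$ depends only on $d$, $R$ and $M$.
\end{lemma}

\begin{proof}
We have $\sum_{i=1}^{d-1}(q_+^0q_-^0-q_+^iq_-^i)\ge q_+\cdot q_-$. It therefore suffices to estimate, for each $i$, the measure of
\[
X=\big\{q^0\le M,\ q^2\in I,\ q_+^0q_-^0-q_+^iq_-^i\ge\epsilon/d\big\}.
\]
Let $\be$ be the $i$-th coordinate vector, and let $\lambda_\theta$ map $(p_l)_l$ to $(\Lambda_\be(s_l\theta)p_l)_l$. Then $\|\mathsf E(X)T(\theta)\Psi\|^2=\mu_\Psi(\lambda_\theta^{-1}X)$. Since $q^0\le M$ on $X$, Lemma \ref{lem:boost} gives
\begin{equation}\label{eq:shift}
\mu_\Psi(X)\le2\mu_\Psi(\lambda_\theta^{-1}X)+2\ex^{18RM}\theta^2\|\Psi\|_\sharp^2\qquad(0\le\theta\le1).
\end{equation}

Next we show that each orbit of $\lambda_\theta$ spends little time in $X$. Fix a configuration $p=(p_l)_l$. The squared total mass of $\lambda_\theta p$ is
\[
h(\theta)=c+c_+\ex^{2\theta}+c_-\ex^{-2\theta},\qquad c_\pm=(q_+^0\pm q_+^i)(q_-^0\mp q_-^i)\ge0,
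\]
with $c$ independent of $\theta$. Moreover, $h''(\theta)$ equals $8(q_+^0q_-^0-q_+^iq_-^i)$ evaluated at $\lambda_\theta p$. Suppose that $\lambda_\theta p\in X$ for some $\theta\in[0,1]$. Then $h''\ge8\ex^{-2}\epsilon/d\ge\epsilon/d$ on all of $[0,1]$. For $\eta>0$, the subset of $[0,1]$ on which $|h'|\le\eta$ is thus an interval of length at most $2\eta d/\epsilon$. Its complement consists of at most two intervals, and on each of them $h^{-1}(I)$ has measure at most $|I|/\eta$. Taking $\eta=(\epsilon|I|/d)^{1/2}$ we find, for every $p$,
\[
\big|\{\theta\in[0,1]:\lambda_\theta p\in X\}\big|\le4(d|I|/\epsilon)^{1/2}.
\]
We now average (\ref{eq:shift}) over $\theta\in[0,\tau]$, where $\tau\le1$. By Fubini's theorem,
\[
\mu_\Psi(X)\le\Big(8\tau^{-1}(d|I|/\epsilon)^{1/2}+2\ex^{18RM}\tau^2\Big)\|\Psi\|_\sharp^2 .
\]
The choice $\tau=(|I|/\epsilon)^{1/6}$ proves the claim.
\end{proof}

Define the \emph{residual energy} $\rr$ on Fock space by $\rr\Omega=0$ and by
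\[
\rr=\sum_{l=1}^kp_l^0-\max_lp_l^0
\]
on states of $k\ge1$ quanta. This is the energy which is not carried by the most energetic quantum.

\begin{theorem}[A sharp mass is carried by one quantum]\label{thm:one}
Let $m,M,R>0$ and $0<\delta\le\frac12\min(1,m^2)$, and put $\Delta=\{p:p^0<M,\ |p^2-m^2|<\delta\}$. In every free system, and for every $A\in\WW(O_R)$,
\begin{equation}\label{eq:one}
\langle A\Omega,\rr E(\Delta)A\Omega\rangle\le C\delta^{1/4}\big(\|A\Omega\|^2+\|A^*\Omega\|^2\big),
\end{equation}
where $C$ depends only on $d$, $m$, $M$ and $R$.
\end{theorem}

\begin{proof}
The operator $\rr E(\Delta)$ is bounded, so by Lemma \ref{lem:splitting} we may take $A\in\PP(O_R)$. Write $A$ as a constant plus a sum of normal ordered products ${:}G(f_1)\cdots G(f_k){:}$ of homogeneous factors. The adjoint of such a product is ${:}G(f_k)^*\cdots G(f_1)^*{:}$. Hence the $k$-quantum component $\Psi_k$ of $A\Omega$ is a local tensor in $O_R$, and $\Psi_k^\sharp$ is the $k$-quantum component of $A^*\Omega$ with the order of the tensor factors reversed. In particular
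\begin{equation}\label{eq:sum}
\sum_{k\ge1}\|\Psi_k\|_\sharp^2\le\|A\Omega\|^2+\|A^*\Omega\|^2 .
\end{equation}

Consider momenta $p_1,\dots,p_k\in\overline V_+$ with sum $q\in\Delta$, and set
\[
\sigma=\sum_{l\ne l'}p_l\cdot p_{l'}=q^2-\sum_lp_l^2 .
\]
The numbers $x_l=p_l\cdot q/q^2$ are non-negative and sum to $1$, and $p_l^2\le x_l^2q^2$ by the reversed Cauchy--Schwarz inequality. Let $x_{l_0}$ be the largest of them. Since $q-p_{l_0}\in\overline V_+$,
\[
\sigma\ge q^2(1-x_{l_0})=(q-p_{l_0})\cdot q\ge(q^0-p_{l_0}^0)(q^0-|\mathbf q|)\ge\rr\,\frac{q^2}{2q^0}\ge\frac{m^2}{4M}\,\rr .
\]
On the other hand, $\sigma/4$ is the average of $q_+\cdot q_-$ over all $s\in\{\pm1\}^k$, and $0\le q_+\cdot q_-\le M^2$. We apply Lemma \ref{lem:spread} with $|I|=2\delta$ and $\epsilon=(2\delta)^{1/4}$. For each $s$ it gives
\[
\int_{q\in\Delta}q_+\cdot q_-\,d\mu_{\Psi_k}\le\Big(\epsilon+CM^2(2\delta/\epsilon)^{1/3}\Big)\|\Psi_k\|_\sharp^2=(1+CM^2)(2\delta)^{1/4}\|\Psi_k\|_\sharp^2 .
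\]
Averaging over $s$, summing over $k$ and using (\ref{eq:sum}) yields (\ref{eq:one}).
\end{proof}

\subsection{Separation of the particles}\label{sec:separation}

Our second inequality compares two products of mutually spacelike operators. It says that they create nearly the same vector, provided that corresponding factors do, and that different factors put their energy into quanta of different frequencies.

\begin{definition}[Filters]
A \emph{filter} consists of a finite set $Y\subset\R$ and functions
\[
\gamma_i(\xi)=\sum_{y\in Y}c_{iy}\,\ex^{\mathrm iy\xi},\qquad i=0,\dots,n,
\]
with real coefficients $c_{iy}$ and $\sum_{i=0}^n|\gamma_i|^2=1$. We regard $y\in Y$ as a time translation, and we put $w_j=1-|\gamma_j|^2$. Open sets $O_1^\pm,\dots,O_n^\pm$ are \emph{$R$-admissible} for the filter if all $O_j^\pm+Y$ lie in $O_R$ and if, for each sign separately, $O_1^\pm+Y,\dots,O_n^\pm+Y$ are mutually spacelike.
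\end{definition}

For $w:\R\to[0,1]$ we let $H[w]=d\Gamma(\pp^0w(\pp^0))$, which acts on $k$ quanta as $\sum_lp_l^0w(p_l^0)$. We fix a power of two $N\ge n$. For operators $A_1^\pm,\dots,A_n^\pm$ we abbreviate
\begin{equation}\label{eq:DM}
\mathcal D=\|A_1^+\cdots A_n^+\Omega-A_1^-\cdots A_n^-\Omega\|^2,\qquad
\MM=1+\sum_{j,\pm}\big\langle\Omega,(A_j^{\pm*}A_j^\pm)^{2N}\Omega\big\rangle .
\end{equation}

\begin{theorem}[Exchange inequality]\label{thm:exchange}
Let $O_j^\pm$ be $R$-admissible for a filter. In any free system, let $A_j^\pm\in\WW(O_j^\pm)$ be homogeneous, with $A_j^+$ and $A_j^-$ of equal parity. Then
\begin{equation}\label{eq:exchange}
\mathcal D^2\le C_n\,\MM\sum_{j=1}^n\Big(\|(A_j^+-A_j^-)\Omega\|^2+R\sum_\pm\big\langle A_j^\pm\Omega,H[w_j]A_j^\pm\Omega\big\rangle\Big),
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

\begin{proof}
Since $0\le H[w_j]\le H$, Lemma \ref{lem:splitting} allows us to take $A_j^\pm\in\PP(O_j^\pm)$. We fix a homogeneous polynomial expression for each of these operators.

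Let $G^0,\dots,G^n$ be independent copies of $G$ on the Fock space over $\hh\otimes\mathbb C^{n+1}$. For $z=(z_0,\dots,z_n)\in(\R^d)^{n+1}$ put
\[
G^z(f)=\sum_{i=0}^n\sum_{y\in Y}c_{iy}\,G^i\big(f(\cdot-y-z_i)\big),\qquad
v_z\chi=\big(\ex^{\mathrm i\pp\cdot z_i}\gamma_i(\pp^0)\chi\big)_{i=0}^n\quad(\chi\in\hh).
\]
The map $v_z$ is an isometry. Because the $c_{iy}$ are real, we have $G^z(f)^*=G^z(\bar f)$ and
\[
G^z(f)=a^*\big(v_zG(f)\Omega\big)+a\big(v_zG(f)^*\Omega\big).
\]
Let $A^z$ be the result of substituting $G^z$ for $G$ in a polynomial $A$. The second quantized isometry $\Gamma(v_z)$ then satisfies
\begin{equation}\label{eq:intertwine}
A^z\,\Gamma(v_z)=\Gamma(v_z)A,\qquad (A^z)^*\,\Gamma(v_z)=\Gamma(v_z)A^*.
\end{equation}

Let $b_j$ be the translation by $2jR$ along the first spatial axis. The sets $O_R,O_R+b_1,\dots,O_R+b_n$ are mutually spacelike. Define $z(j)$ by $z(j)_j=0$ and $z(j)_i=b_j$ for $i\ne j$, and put
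\[
X_j^\pm=(A_j^\pm)^0,\qquad\widetilde X_j^\pm=(A_j^\pm)^{z(j)} .
\]
Thus $X_j^\pm$ is localized in $O_j^\pm+Y$ in every copy. The operator $\widetilde X_j^\pm$ is localized in $O_j^\pm+Y$ in copy $j$, and in $O_R+b_j$ in all other copies. For $j\ne k$, the following pairs are spacelike separated in every copy:
\begin{itemize}
\item[(a)] $X_j^\pm$ and $X_k^\pm$, with equal signs, by admissibility.
\item[(b)] $X_j^\pm$ and $\widetilde X_k^\pm$, with equal signs. In copy $k$ this is admissibility. In the other copies they lie in $O_R$ and $O_R+b_k$.
\item[(c)] $\widetilde X_j^\pm$ and $\widetilde X_k^\pm$, with \emph{arbitrary} signs. They lie in $O_R$ and $O_R+b_k$ in copy $j$, in $O_R+b_j$ and $O_R$ in copy $k$, and in $O_R+b_j$ and $O_R+b_k$ in the remaining copies.
\end{itemize}
Different copies graded commute. Hence the two operators in each pair, and their adjoints, graded commute with each other.

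We can therefore pass along the chain
\[
X_1^+\cdots X_n^+\ \longrightarrow\ \widetilde X_1^+\cdots\widetilde X_n^+\ \longrightarrow\ \widetilde X_1^-\cdots\widetilde X_n^-\ \longrightarrow\ X_1^-\cdots X_n^-
\]
in $3n$ steps, each of which replaces one factor $Z$ by another factor $Z'$ under the hypotheses of Lemma \ref{lem:swap}. By (\ref{eq:intertwine}), every factor has the same vacuum moments as the corresponding $A_j^\pm$. A step thus changes the product, applied to $\Omega$, by a vector whose norm to the fourth power is at most $4\MM\|(Z-Z')\Omega\|^2$. Also by (\ref{eq:intertwine}), the squared distance between the two ends of the chain, applied to $\Omega$, is $\mathcal D$.

It remains to estimate $\|(Z-Z')\Omega\|$. In the middle part of the chain,
\[
\|(\widetilde X_j^+-\widetilde X_j^-)\Omega\|=\|(A_j^+-A_j^-)\Omega\| .
\]
For the other steps, let $Q_j$ be the total momentum of the copies $i\ne j$, so that $\widetilde X_j^\pm\Omega=\ex^{\mathrm iQ_j\cdot b_j}X_j^\pm\Omega$. We have $|\ex^{\mathrm ia}-1|^2\le2|a|$ for real $a$, and $|Q_j\cdot b_j|\le2nRQ_j^0$ by the spectrum condition. Furthermore $\Gamma(v_0)^*Q_j^0\,\Gamma(v_0)=H[w_j]$, because $\sum_{i\ne j}|\gamma_i|^2=w_j$. Therefore
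\[
\|(\widetilde X_j^\pm-X_j^\pm)\Omega\|^2\le4nR\,\big\langle A_j^\pm\Omega,H[w_j]A_j^\pm\Omega\big\rangle .
\]
The triangle inequality over the $3n$ steps now gives (\ref{eq:exchange}).
\end{proof}

\subsection{Passing to the limit}\label{sec:passing}

Both inequalities extend to finite convex combinations $\sum_\alpha\lambda_\alpha\omega_\alpha$ of Wick functionals. We represent such a state on the direct sum of the Fock spaces, with vacuum $\bigoplus_\alpha\lambda_\alpha^{1/2}\Omega_\alpha$, and let $\BB$, $P$, $\rr$ and $H[w]$ act diagonally. Both sides of (\ref{eq:one}) are then the averages of their values in the summands. The same is true of $\mathcal D$, of $\MM$ and of the sum in (\ref{eq:exchange}). Taking square roots in (\ref{eq:exchange}) and using the Cauchy--Schwarz inequality shows that it persists with the same constant.

The only term in (\ref{eq:exchange}) which refers to the free quanta is the expectation value of $H[w_j]$. Theorem \ref{thm:one} lets us eliminate it.

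\begin{lemma}\label{lem:limit}
Let $(\omega_\nu)$ be a net of convex combinations of Wick functionals, with vacua $\Omega_\nu$, which converges pointwise on $\BB$ to the state $\omega$ of a Wightman theory. For $A\in\BB$, $m>0$ and a Lipschitz function $w:\R\to[0,1]$,
\[
\limsup_\nu\,\langle A\Omega_\nu,H[w]A\Omega_\nu\rangle\le\big\langle A\Omega,H\big(w(H)+1-E_m\big)A\Omega\big\rangle .
\]
\end{lemma}

\begin{proof}
Let $\mu_\nu$ and $\mu$ be the spectral measures of the total momentum in $A\Omega_\nu$ and $A\Omega$. The Fourier transforms $\omega_\nu(A^*A(x))$ of $\mu_\nu$ converge pointwise to that of $\mu$. If $\dot A\in\BB$ is the time derivative of $A$, then $\int(p^0)^2d\mu_\nu=\omega_\nu(\dot A^*\dot A)$ converges as well. On a tail of the net the measures $\mu_\nu$ on $\overline V_+$ therefore have bounded mass and bounded second moments. By Prokhorov's theorem this tail is relatively compact for weak convergence, and every cluster point has the Fourier transform of $\mu$. Hence $\mu_\nu\to\mu$ weakly. By the bound on the second moments, also $p^0\mu_\nu\to p^0\mu$ weakly.

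Let $\Delta$ be as in Theorem \ref{thm:one}, and let $L$ be the Lipschitz constant of $w$. Consider quanta with total momentum $q\in\Delta$. The most energetic one has energy $q^0-\rr$ and contributes at most $q^0w(q^0)+ML\rr$ to $H[w]$. The others contribute at most $\rr$. Outside $\Delta$ we use $H[w]\le H$. This gives
\[
H[w]\le Hw(H)+(1+ML)\,\rr E(\Delta)+H\big(1-E(\Delta)\big).
\]
The complement of $\Delta$ is closed, and $A$ is localized in a double cone which does not depend on $\nu$. Weak convergence and Theorem \ref{thm:one} thus yield
\[
\limsup_\nu\,\langle A\Omega_\nu,H[w]A\Omega_\nu\rangle\le\int p^0w(p^0)\,d\mu+C\delta^{1/4}\,\omega(A^*A+AA^*)+\int_{\R^d\setminus\Delta}p^0\,d\mu ,
\]
with $C$ independent of $\delta$. We let first $\delta\to0$ and then $M\to\infty$.
\end{proof}

\begin{theorem}[Exchange inequality in the limit]\label{thm:limit}
Consider a Wightman theory whose state lies in $\CC$. Let $O_j^\pm$ be $R$-admissible for a filter, and let $A_j^\pm\in\BB(O_j^\pm)$ be homogeneous, with $A_j^+$ and $A_j^-$ of equal parity. For all $m_1,\dots,m_n>0$,
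\begin{equation}\label{eq:final}
\mathcal D^2\le C_n\,\MM\sum_{j=1}^n\Big(\|(A_j^+-A_j^-)\Omega\|^2+R\sum_\pm\big\langle A_j^\pm\Omega,H\big(w_j(H)+1-E_{m_j}\big)A_j^\pm\Omega\big\rangle\Big).
\end{equation}
\end{theorem}

\begin{proof}
Apply (\ref{eq:exchange}) along an approximating net. The quantities $\mathcal D$, $\MM$ and $\|(A_j^+-A_j^-)\Omega\|^2$ are values of the state on fixed elements of $\BB$, so they converge. Lemma \ref{lem:limit} controls the remaining terms.
\end{proof}

\subsection{Triviality of the S-matrix}\label{sec:S}

Inequality (\ref{eq:final}) involves the limit theory alone, so we may now let the time tend to infinity. This gives our main result.

\begin{theorem}[Limits of Wick polynomials do not scatter]\label{thm:main}
Let $d\ge2$. If the state of a massive Wightman theory lies in $\CC$, then $V^{\rm out}=V^{\rm in}$. In particular $S=1$.
\end{theorem}

\begin{proof}
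By Section \ref{sec:HR} it suffices to show that $\Psi^+=\Psi^-$ for separated wave packets $\psi_1,\dots,\psi_n$. Let $m_1,\dots,m_n$ be their masses. The sets $\vel(g_j)$ are disjoint compact subsets of the hyperplane $x^0=1$. They therefore have mutually spacelike, bounded open neighbourhoods $\mathcal U_j$ in $\R^d$. Choose $c$ with $\mathcal U_j\subset O_c$ for all $j$, and choose compact neighbourhoods $\mathcal V_j\subset\mathcal U_j$ of $\vel(g_j)$.

For $t\ge1$ let $A_j^\pm$ be the elements given by Lemma \ref{lem:approx}, which are localized in $O_j^\pm=\pm t\mathcal V_j+O_\rho$. Apply Lemma \ref{lem:filter} to the disjoint sets $\en(g_j)$, with $D=\lfloor t^{1/2}\rfloor$. We obtain a filter with
\[
\max_{y\in Y}|y|=O(t^{1/2}),\qquad\sup_{\en(g_j)}w_j=O(t^{-\infty}).
\]
For large $t$ we have $O_j^\pm+Y\subset\pm t\,\mathcal U_j$, so the regions are $R$-admissible with $R=ct$.

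We now estimate the right-hand side of (\ref{eq:final}). By Lemma \ref{lem:approx}(i), $\|(A_j^+-A_j^-)\Omega\|=O(t^{-\infty})$. The vector $\psi_j$ has mass $m_j$ and energy in $\en(g_j)$, so
\[
\big\langle A_j^\pm\Omega,H\big(w_j(H)+1-E_{m_j}\big)A_j^\pm\Omega\big\rangle
\le\|HA_j^\pm\Omega\|\Big(2\|A_j^\pm\Omega-\psi_j\|+\|\psi_j\|\sup_{\en(g_j)}w_j\Big).
\]
The bracket is $O(t^{-\infty})$. The factors $\|HA_j^\pm\Omega\|$, $\MM$ and $R$ grow at most polynomially, by Lemma \ref{lem:approx}(iii). Hence $\mathcal D\to0$. By Lemma \ref{lem:approx}(ii), the limit of $\mathcal D$ is $\|\Psi^+-\Psi^-\|^2$.
\end{proof}

For the density problem we quote the following results of constructive field theory. For sufficiently small positive coupling, the $\phi^4$ models in $d=2$ and $d=3$ are Wightman theories with a unique vacuum and a mass gap (\cite{GJS} for $d=2$, \cite{FO,MS} for $d=3$). They have an isolated one-particle mass (\cite{GJS} and \cite{Burnap}, respectively), and their S-matrix is not the identity (\cite{OS,EEF} and \cite{Constantinescu}, respectively).

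\begin{corollary}[Failure of density]\label{cor:notdense}
Let $\omega$ be the state of a massive Wightman theory with $S\ne1$. There is a hermitian $Q\in\BB$ such that $\omega(Q)<0$, while $\omega'(Q)\ge0$ for every Wick functional $\omega'$.

This applies to the weakly coupled $\phi^4_2$ and $\phi^4_3$ models. Hence for $d=2$ and $d=3$ the convex hull of the Wick functionals does not contain all scalar Wightman functionals in its closure, in the topology of Definition \ref{def:C} or in any stronger one.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\omega$ lies outside the closed convex set $\CC$. The Hahn--Banach theorem, applied in the real vector space of hermitian functionals on $\BB$, gives a hermitian $Q_0\in\BB$ and $a\in\R$ with $\omega(Q_0)<a\le\omega'(Q_0)$ for all $\omega'\in\CC$. Put $Q=Q_0-a1$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

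The absence of scattering, known for each Wick polynomial separately, extends to every massive theory in the closed convex hull of all of them. It holds for all particle numbers, includes particles which are created only by products of the fields, and does not require asymptotic completeness. By Corollary \ref{cor:notdense}, a massive theory which scatters is separated from all Wick polynomials at once by the vacuum expectation value of one local polynomial.

For $d\ge4$ the theorem rules out any construction of a massive theory with scattering as a limit of Wick polynomials. It does not exhibit a Wightman field outside $\CC$ in these dimensions, since no example with $S\ne1$ is known there. What it shows is that density could hold there only if every massive Wightman theory had $S=1$.

Two extensions remain open. We have not treated massless particles, for which the bound on the residual energy in Theorem \ref{thm:one} degenerates. Nor have we described $\CC$ completely. It would be interesting to know whether every theory in $\CC$ with a unique vacuum embeds into the local net of some system of generalized free fields, with infinitely many components allowed. Such a result would also apply to theories without particles, such as interacting conformal ones.

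\appendix
\section{Additional Lemmas}

\begin{lemma}[Point splitting]\label{lem:splitting}
Let $A_j\in\WW(O_j)$ be finitely many operators, with $O_j$ open. There are sequences $A_j^{(k)}\in\PP(O_j)$ such that every word in the $A_j^{(k)}$ and their adjoints, applied to $\Omega$, converges in the graph norm of $H$ to the corresponding vector for the $A_j$. If $A_j$ is homogeneous, $A_j^{(k)}$ can be chosen with the same parity.
\end{lemma}

\begin{proof}
This is the usual construction of Wick products \cite{WG}. It suffices to treat smeared Wick monomials. Replace $G$ by its convolution $G^\epsilon$ with a real, compactly supported approximate identity. By Wick's theorem, a vacuum expectation value of a product of monomials, some or all of them mollified, is a finite sum of integrals over line momenta in $\overline V_+$ with respect to tempered measures. The total momentum of the lines which pass between two consecutive vertices is, up to sign, a partial sum of the arguments of the Fourier transformed test functions. It dominates each of these line momenta. The integrands therefore decrease rapidly in all variables, also after inserting powers of $H$. Mollification only adds uniformly bounded factors which tend to $1$ pointwise. Dominated convergence gives the asserted convergence for the mollified monomials.

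A mollified monomial is an integral over $x\in\supp f$ of a polynomial in the operators $\partial^\alpha G_a^\epsilon(x)$. For small $\epsilon$ this polynomial lies in $\PP(O_j)$, and it has the right parity. Products of such polynomials, applied to $\Omega$, are continuous in the points $x$ with respect to the graph norm of $H$. We may thus pass to Riemann sums and take a diagonal sequence.
\end{proof}

\begin{lemma}[Replacing one factor]\label{lem:swap}
Let $Z_1,\dots,Z_{n-1},Z,Z'$ be homogeneous operators which, together with their adjoints, preserve a domain containing the unit vector $\Omega$. Assume that $Z$ and $Z'$ have equal parity, and that each $Z_i$ graded commutes with all the other operators in the list and their adjoints. Let $N\ge n$ be a power of two, and suppose that $1+\langle\Omega,(X^*X)^{2N}\Omega\rangle\le\MM$ for each $X$ in the list. Then
\[
\|Z_1\cdots Z_{n-1}(Z-Z')\Omega\|^4\le4\MM\,\|(Z-Z')\Omega\|^2,
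\]
and the same bound holds with $Z-Z'$ in any other position.
\end{lemma}

\begin{proof}
Moving $Z-Z'$ only produces a sign. Write $\langle\cdot\rangle$ for the expectation value in $\Omega$. For commuting hermitian operators $F_1,\dots,F_N$ we have
\begin{equation}\label{eq:holder}
|\langle F_1\cdots F_N\rangle|\le\max_i|\langle F_i^N\rangle| .
\end{equation}
Indeed, by the Cauchy--Schwarz inequality the left-hand side is at most the larger of $\langle F_1^2\cdots F_{N/2}^2\rangle$ and $\langle F_{N/2+1}^2\cdots F_N^2\rangle$, and induction applies.

Put $T=Z_1\cdots Z_{n-1}$. The operators $Z_i^*Z_i$ are even, so $T^*T=\prod_iZ_i^*Z_i$. We have
\[
\|T(Z-Z')\Omega\|^2\le\|(Z-Z')\Omega\|\,\big(\|T^*TZ\Omega\|+\|T^*TZ'\Omega\|\big).
\]
Now $\|T^*TZ\Omega\|^2=\langle F_1\cdots F_N\rangle$, where $F_i=(Z_i^*Z_i)^2$ for $i<n$, $F_n=Z^*Z$, and $F_i=1$ for $i>n$. Since $\langle(Z^*Z)^N\rangle\le1+\langle(Z^*Z)^{2N}\rangle$, inequality (\ref{eq:holder}) gives $\|T^*TZ\Omega\|^2\le\MM$. The same holds for $Z'$, and the claim follows.
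\end{proof}

\begin{lemma}[Existence of filters]\label{lem:filter}
Let $J_1,\dots,J_n$ be disjoint compact subsets of $(0,\infty)$. There is a $\kappa>0$ and, for each integer $D\ge1$, a filter with $Y\subset[-2\kappa D,2\kappa D]$ and $\sup_{J_j}w_j=O(D^{-\infty})$ for $j=1,\dots,n$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $J_j\subset(0,\pi/\kappa)$ for all $j$. There are smooth, even, $2\pi/\kappa$-periodic functions $h_j:\R\to[0,1]$ with disjoint supports and $h_j=1$ on $J_j$. Their Fourier partial sums $h_{j,D}$ of degree $D$ are real cosine polynomials, and
\[
\eta_D=\sum_j\|h_j-h_{j,D}\|_\infty=O(D^{-\infty}).
\]
Put $\gamma_j=h_{j,D}/(1+\eta_D)$ for $j\ge1$. Then $1-\gamma_j^2=O(D^{-\infty})$ uniformly on $J_j$. Since $\sum_jh_j^2\le1$, the cosine polynomial $1-\sum_{j\ge1}\gamma_j^2$ is non-negative, and its degree is at most $2D$. By the Fej\'er--Riesz lemma \cite[Lemma 6.1.3]{Daubechies}, it equals $|\gamma_0|^2$ for a polynomial $\gamma_0$ in $\ex^{i\kappa\xi}$ of degree at most $2D$ with real coefficients.
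\end{proof}

\section{Proof of the boost estimate (\ref{eq:boost})}\label{app:boost}

Write $T(\theta)=\ex^{i\theta K}$. The generator $K$ is the sum of the operators $K_{s_l\be}$, acting on the respective tensor factors. Put $a_l=(0,Rs_l\be)$, so that $O_R\pm a_l\subset W_{\pm s_l\be}$, and let
\[
\Psi_\pm=\Big(\bigotimes_l\ex^{\pm i\pp\cdot a_l}\Big)\Psi .
\]
The vector $\Psi_\pm$ is a finite sum of products whose $l$-th factor is of the form $G(f)\Omega$ with $\supp f\subset W_{\pm s_l\be}$. By (\ref{eq:BW}) it lies in the domain of $\ex^{\mp\pi K}$. Polarization of (\ref{eq:BW}) gives
\[
\big\langle\ex^{-\pi K_{\be'}}G(f)\Omega,\ex^{-\pi K_{\be'}}G(f')\Omega\big\rangle=\overline{\big\langle G(f)^*\Omega,G(f')^*\Omega\big\rangle}
\]
for $f$ and $f'$ supported in a wedge $W_{\be'}$. We use this in each factor. As the translations are unitary, we obtain
\[
\|\ex^{\mp\pi K}\Psi_\pm\|=\|\Psi^\sharp\|,\qquad\|\Psi_\pm\|=\|\Psi\| .
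\]
By the spectral theorem, $\theta\mapsto\ex^{i\theta K}\Psi_\pm$ is continuous on the strip $0\le\pm\operatorname{Im}\theta\le\pi$, holomorphic in its interior, and bounded in norm by $\|\Psi\|_\sharp$.

For real $\theta$, the Poincar\'e group law in each factor shows that $F(\theta)=\ex^{-9RH}T(\theta)\Psi$ has the two representations
\begin{equation}\label{eq:two}
F(\theta)=\Big(\bigotimes_l\ex^{i\pp\cdot\zeta_l^\pm(\theta)}\Big)\ex^{i\theta K}\Psi_\pm,\qquad
\zeta_l^\pm(\theta)=(9iR,\mathbf 0)\mp R(\sinh\theta,\,s_l\be\cosh\theta).
\end{equation}
For complex $\theta$ with $|\operatorname{Re}\theta|\le2$ we have
\[
|\operatorname{Im}\sinh\theta|+|\operatorname{Im}\cosh\theta|\le\ex^{|\operatorname{Re}\theta|}<9 ,
\]
so $\operatorname{Im}\zeta_l^\pm(\theta)$ lies in the open forward cone. By the spectrum condition, the operator in brackets in (\ref{eq:two}) is then a contraction which depends holomorphically on $\theta$.

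The upper sign in (\ref{eq:two}) therefore continues $F$ to the upper half of the rectangle $|\operatorname{Re}\theta|<2$, $|\operatorname{Im}\theta|<\pi$, and the lower sign continues it to the lower half. Both continuations are continuous up to the real axis and agree there. By Morera's theorem $F$ is holomorphic on the whole rectangle, where $\|F\|\le\|\Psi\|_\sharp$. Cauchy's estimate on discs of radius $1$ gives $\|F'(\theta)\|\le\|\Psi\|_\sharp$ for $\theta\in[-1,1]$. Integration from $0$ to $\theta$ proves (\ref{eq:boost}).\hfill$\square$

\end{document}
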